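# Exact Size Thresholds and a Minimal Coupling-Guided Echo State Network for Spatiotemporally Chaotic Dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

Echo state networks (ESNs) wired according to the coupling structure of a chaotic system have been observed to need fewer neurons than standard and parallel ESNs. For systems with quadratic interactions, we determine this gain exactly in the limit of fine sampling, weak input and weak recurrence. A ridge-trained ESN with squared readout features gives convergent forecasts if and only if a matching condition holds between its squared neurons and the monomials of the vector field. For the Lorenz-96 system with $d$ sites, the thresholds are $8d$ neurons for the physics-guided clustered ESN, $30d$ for the parallel ESN and $d(d+1)$ for the standard ESN. For $d=40$, each onset of predictive skill reported by Chu, Akashi and Yamamoto is the first size they tested above the corresponding threshold. We then construct a smaller and more accurate network. With $(4+k)d$ neurons and 15 trained weights per site, its forecast error is of order $h^k$ in the sampling step $h$, and its forecasts remain valid for at least $(k-o(1))\ln(1/h)$ Lyapunov times. Its smallest version has $5d$ neurons, which is optimal among reservoirs without recurrence that learn every quadratic system with this coupling. All results are analytical.

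> **A reservoir computer learning a large chaotic system often shows no skill until it reaches a certain size, and then improves abruptly. Knowing which variables interact moves this transition to smaller sizes. We locate the transition by a counting rule that assigns neurons to products of variables. The rule shows that the saving comes from sharing those products between neighboring sites. It leads to a network in which each product is computed once and every further neuron per site adds one order of accuracy.**

## I. Introduction

Data-driven models of spatiotemporal chaos must represent many interacting variables with limited resources. Echo state networks (ESNs) [1] are attractive for this task because only a linear readout is trained. Pathak et al. [2] applied them to large systems by assigning a separate reservoir to each spatial neighborhood (Paral-ESN). Chu, Akashi and Yamamoto [3] introduced the physics-guided clustered ESN (PGC-ESN), whose clusters follow the coupling structure of the target and share one readout. On the 40-site Lorenz-96 system, they found that it predicts well with 500 neurons, whereas Paral-ESN needs 1500 and the standard ESN (Std-ESN) needs 2000. They left a theoretical explanation open.

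Related empirical work obtains the coupling from data [4,5] or replaces the reservoir by local polynomial features. For example, the parallel next-generation reservoir computer of Barbosa and Gauthier [6] forecasts Lorenz-96 for about eight Lyapunov times with 136 trained weights per site. On the theoretical side, there are general approximation rates for random reservoirs [7] and bounds that propagate an approximation error through the closed loop [8–10]. To our knowledge, no earlier result gives a necessary and sufficient size for these architectures.

We build on several known ideas. Bollt [11] identified linear reservoirs with squared readouts as quadratic autoregressions, and Herteux and Räth [12] studied how squaring breaks the odd symmetry of an ESN. Ma et al. [13] generated products from powers of sums of coordinates. The relation of polynomial readouts to numerical integrators and flow maps is studied in Refs. [14–16]. Regression of difference quotients on a function library underlies Refs. [17,18]. Our proofs also use the root condition for multistep methods [19], Edmonds' relation between generic rank and matchings [20], and the dimension argument for fixed features [21].

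In this work, we obtain three results. First, we characterize the input masks for which a weakly driven ESN learns a given quadratic system, and deduce exact thresholds for the three architectures. Second, we propose the shared-neuron ESN (SN-ESN). It works below all three thresholds, reaches any prescribed order of accuracy, and has a local readout, which removes the scalability restriction noted in Ref. [3]. Third, we prove that its smallest version is of minimal size among reservoirs without recurrence. Table I summarizes the comparison.

**Table I.** Sizes for convergent forecasts of Lorenz-96. The first three sizes are necessary and sufficient in the regime of Theorem 1. The last column is taken from Ref. [3], which tested the sizes $250,500,1000,1500,\dots,4000$.

| Model | Neurons | For $d=40$ | Reported onset of short-term skill |
|---|---|---|---|
| Std-ESN (dense input) | $d(d+1)$ | 1640 | 2000 (sparse input) |
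| Paral-ESN | $30d$ | 1200 | 1500 |
| PGC-ESN | $8d$ | 320 | 500 |
| SN-ESN, order 1 | $5d$ | 200 | not simulated |
| SN-ESN, order $k$ | $(4+k)d$ | $160+40k$ | not simulated |

Section II fixes the setting. Section III introduces the matching condition and the proposed model. Section IV states the results, and Section V discusses their scope. The proofs are in the appendices.

## II. Background on dynamical system reconstruction

### A. Quadratic systems

We consider $\dot u=f(u)$ on $\mathbb R^d$, with flow $\Phi_t$. Each site $i$ has a coupling set $C_i\ni i$, and $f_i$ is a polynomial of degree at most two in the variables $u_a$, $a\in C_i$. We write $Q_i$ for its quadratic part. The benchmark is the Lorenz-96 system [22],
$$
f_i(u)=(u_{i+1}-u_{i-2})u_{i-1}-u_i+F,\qquad C_i=\{i-2,i-1,i,i+1\},\tag{1}
$$
with indices modulo $d\ge8$.

We use $|\cdot|$ for the maximum norm and its operator norm. We use $\|\cdot\|$ for the Euclidean norm of a vector, of the entries of a matrix, or of the coefficients of a polynomial.

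A *segment* is a solution on $[-1,T]$ with $T>0$, sampled as $u_n=u(nh)$. The interval $[-1,0]$ is the warm-up, before which the reservoir state is zero. A finite family of segments is *non-degenerate* if no nonzero polynomial of degree at most two vanishes on all of them for $t\in[0,T]$. A family of $(d+1)(d+2)/2$ segments with generic initial states is always non-degenerate, and a single segment qualifies if it lies on no quadric.

### B. Reconstruction with echo state networks

An ESN with $N$ neurons evolves by
$$
r_n=\tanh(\beta W^{\rm in}u_n+\rho Wr_{n-1}),\qquad
\hat u_{n+1}=w^{\rm out}+W^{\rm out}\tilde r_n .\tag{2}
$$
The vector $\tilde r$ is obtained from $r$ by squaring the states of designated neurons. This is the model of Refs. [2,3], with an intercept $w^{\rm out}$ added to represent constant forcing. Ridge training minimizes the mean squared one-step error plus $\eta\|W^{\rm out}\|^2$.

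In prediction, $\hat u_n$ is the observed state for $n\le0$, and the outputs $\hat u_1,\hat u_2,\dots$ are fed back as inputs. The valid prediction time (VPT) at tolerance $\tau$ is the time up to which $|\hat u_n-u_n|\le\tau$.

### C. Standard, parallel and clustered designs

A *design* consists of one or more mutually uncoupled reservoirs, and each output reads one of them. Neuron $j$ receives the sites in a set $S_j$. Its input weights on $S_j$ form the row $w_j$ of $W^{\rm in}$, and all these weights are drawn independently from distributions with densities. Within each reservoir, $W$ is an arbitrary fixed matrix. The three designs for Eq. (1) are the following.

- **Std-ESN** has one reservoir, and every $S_j$ contains all sites.
- **Paral-ESN** has $d$ equal reservoirs. Reservoir $i$ receives the sites $i-2,\dots,i+2$ and is read by output $i$ only.
- **PGC-ESN** has one reservoir made of $d$ equal clusters, with $S_j=C_i$ in cluster $i$.

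In each case, half of the neurons of every cluster or reservoir are squared.

We assume a *rank condition*. If $I$ is the set of sites feeding a reservoir, then $I\supseteq C_i$ for each output $i$ that reads it, and the input matrix of its unsquared neurons has rank $|I|$. This holds almost surely for Std-ESN and PGC-ESN when $N\ge2d$, and for Paral-ESN when $N\ge10d$.

## III. Proposed method

### A. A matching condition for physical guidance

For each output $i$, form a bipartite graph $\mathcal G_i$. One side consists of the squared neurons read by output $i$. The other consists of the monomials $u_au_b$, with $a=b$ allowed. Neuron $j$ is joined to $u_au_b$ when $a,b\in S_j$.

**Definition.** A design *covers* $f$ if, for every $i$, every maximum matching of $\mathcal G_i$ covers every monomial that occurs in $Q_i$.

Equivalently, deleting any monomial of $Q_i$ lowers the matching number of $\mathcal G_i$, so the condition can be tested in polynomial time. It is not enough that some matching covers the required monomials. A random neuron also produces unwanted products, and other neurons must cancel them.

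### B. Proposed model

The SN-ESN computes each product once and lets all relevant sites read it. Let $\mathcal P$ be the set of pairs $\{a,b\}$, with $a=b$ allowed, that lie in a common $C_i$. Choose an order $k\ge1$ and put
$$
\xi=1/k,\qquad \beta=h^{(k+1)/2},\qquad \operatorname{th}_\beta(y)=\beta^{-1}\tanh(\beta y).
$$
There is one squared neuron for each pair in $\mathcal P$, and there are $k$ unsquared neurons for each site. With states divided by $\beta$, they obey
$$
\begin{aligned}
q^{ab}_n&=\operatorname{th}_\beta(u_{a,n}+u_{b,n}),\qquad x^0_{a,n}=\operatorname{th}_\beta(u_{a,n}),\\
x^j_{a,n}&=\operatorname{th}_\beta\Big(x^j_{a,n-1}+\xi\Big[u_{a,n}-\sum_{l=0}^{j}x^l_{a,n-1}\Big]\Big),\qquad 1\le j<k .
\end{aligned}\tag{3}
$$
This is an ESN of the form (2) with
$$
N=|\mathcal P|+kd .
$$
Its recurrent matrix is triangular, with diagonal entries $0$ and $1-\xi$, so it has the echo state property. For Eq. (1), $|\mathcal P|=4d$.

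The combination
$$
p^{ab}=\tfrac12(q^{ab})^2-\tfrac18(q^{aa})^2-\tfrac18(q^{bb})^2
$$
approximates $u_au_b$. Let $\psi_i$ list the constant $1$, the states $x^0_a$ for $a\in C_i$, and the $p^{ab}$ for $a,b\in C_i$. The output is defined by
$$
\nu_0(\hat u_{i,n+1}-x^0_{i,n})+\sum_{j=1}^{k-1}\nu_jx^j_{i,n}=h\,\theta_i\cdot\psi_{i,n},\tag{4}
$$
with the fixed numbers
$$
\alpha_l=\sum_{m=1}^{l}\binom{l-1}{m-1}\frac{\xi^m(1-\xi)^{l-m}}{m(m+1)},\qquad
\nu_0=1-\sum_{l=1}^{k-1}\alpha_l,\qquad
\nu_j=\sum_{l=j}^{k-1}\alpha_l .\tag{5}
$$
The binomial theorem gives $0<\alpha_l\le\xi/2$ for $l<k$, so $\nu_0>1/2$.

Only $\theta_i$ is trained, by ordinary least squares on the one-step error at site $i$. For Eq. (1) it has 15 entries, whatever $d$ and $k$ are. The training cost is therefore linear in $d$. The construction uses the sets $C_i$ but no coefficient of $f$.

## IV. Results

### A. Size thresholds of the existing designs

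We let $h\to0$, together with any function $\varepsilon=\varepsilon(h)\to0$ satisfying $h\le\varepsilon^2$, and set
$$
\beta=h,\qquad 0\le\rho\le\varepsilon^2,\qquad \eta=\varepsilon^2h^4 .\tag{6}
$$
The data in this subsection are noise-free.

**Theorem 1.** Fix a quadratic system $f$, a design satisfying the rank condition, and a non-degenerate training family. For almost all input weights, the following hold in the regime (6).

1. If the design covers $f$, then on every test segment the ridge-trained network satisfies
$$\max_{0\le nh\le T}|\hat u_n-u_n|=O(\varepsilon).$$
2. If it does not, then for every non-degenerate test family and every $K>0$ there is $\tau>0$ with the following property. For all small $h$, every readout with $\|W^{\rm out}\|\le K/(\varepsilon h)$ makes a forecast error of at least $\tau$ on some test segment. The ridge readout obeys such a bound for some $K$.

The failure in part 2 occurs however short the test segments are, and even if the readout is chosen with knowledge of them.

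**Corollary 1.** For Lorenz-96, the three designs cover $f$ exactly when
$$
N\ge8d\ \ \text{(PGC-ESN)},\qquad N\ge30d\ \ \text{(Paral-ESN)},\qquad N\ge d(d+1)\ \ \text{(Std-ESN)}.
$$
Moreover, any single reservoir, with sparse or dense input, that covers Eq. (1) under every relabeling of the sites has at least $d(d+1)/2$ squared neurons.

These values agree with all three onsets in Table I. The experiments of Ref. [3] use finite $h$, $\beta$ and $\rho$ and no intercept. The agreement is therefore evidence that the limit captures the mechanism, and is not itself a consequence of the theorem.

The criterion does not involve $W$. In this regime, PGC-ESN is smaller than Paral-ESN because its clusters share products through the readout and use a narrower input window.

### B. Performance of the proposed model

We now allow observation errors of size at most $\kappa$ in the training and warm-up data, and put $\delta=h^k+\kappa/h$. We make three assumptions.

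- **Bounds.** Each $C_i$ has at most $L$ elements, the coefficients of $f$ are bounded by $K$, and $|u(t)|\le R$ on all segments.
- **Local excitation.** For each $i$ and each polynomial $p$ of degree at most two in the variables of $C_i$, the mean of $p(u_n)^2$ over the training samples is at least $\gamma\|p\|^2$, with $\gamma>0$.
- **Error growth.** Along the test segment, the propagator of the variational equation satisfies $|J(t,t')|\le Me^{\lambda(t-t')}$ for $0\le t'\le t\le T$, with $M\ge1$ and $\lambda\ge0$.

The last assumption always holds with $M=1$ and a $\lambda$ depending only on $L,K,R$. The second holds for small $h$ on any non-degenerate training family.

**Theorem 2.** Let $\lambda'>\lambda$. There are $C,c>0$, depending only on $k,L,K,R,\gamma,\lambda,\lambda'$, such that if $Mh\le c$, the trained SN-ESN satisfies
$$
|\hat u_n-u_n|\le CM\delta\,e^{\lambda'nh}\tag{7}
$$
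whenever $0\le nh\le T$ and $M^2\delta e^{\lambda'nh}\le c$.

The constants have no further dependence on $d$, $T$ or the number of samples. For exact data, $5d$ neurons give first-order forecasts of Lorenz-96. At $N=8d$, where PGC-ESN first converges, SN-ESN has order four.

**Corollary 2 (short-term prediction).** Let $\mu$ be a compactly supported ergodic measure with maximum Lyapunov exponent $\lambda_1>0$. Suppose $\kappa\le h^{k+1}$, and keep $R$ and $\gamma$ fixed. For $\mu$-almost every initial state and every tolerance,
$$
\liminf_{h\to0}\frac{\lambda_1\,\mathrm{VPT}}{\ln(1/h)}\ge k .
$$

Each extra neuron per site thus adds $\ln(1/h)$ Lyapunov times to the guaranteed horizon, to leading order.

**Corollary 3 (long-term behavior).** For Lorenz-96 with fixed $d$, let $R\ge|F|\sqrt d+1$, and suppose the test trajectory satisfies $\|u(t)\|\le R$ for $t\ge-1$. If $h$ and $\delta$ are small enough, the autonomous SN-ESN remains bounded for all time. Every weak limit of its empirical distributions, as the run length tends to infinity and then $h,\delta\to0$, is invariant under the Lorenz-96 flow.

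### C. Limits for reservoirs without recurrence

When $W=0$, the lower bounds need no restriction on the readout. The predictor is then a map $P$. Define its one-step error as $\sup|P-\Phi_h|$ over a fixed ball centered at the origin.

**Theorem 3.** Let $W=0$. In each case below there is $c>0$ such that the bound holds for all small $h$ and all readouts.

1. Below the thresholds of Corollary 1, for almost all input weights, the one-step error on Lorenz-96 is at least $ch$, uniformly for $\beta$ in any bounded interval $(0,\beta_0]$.
2. For PGC-ESN and Paral-ESN of any size and with any weights, the one-step error on Lorenz-96 is at least $ch^2$.
3. For any $N<|\mathcal P|+d$ functions of $u$ with an affine readout, some quadratic system with coupling sets $C_i$ and coefficients in $\{0,1\}$ has one-step error at least $ch$.

Part 1 shows that the thresholds are not an artifact of choosing $\beta=h$. Part 2 shows that, without recurrence, no increase in size takes the two local designs beyond first order. Part 3 shows that SN-ESN with $k=1$ has the smallest possible size for its class, whatever the activation function.

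### D. Imperfect coupling knowledge

Theorem 1 also applies to incorrect masks. Suppose each PGC-ESN cluster has four arbitrary input sites, at least ten squared neurons and at least four unsquared ones. Four sites give ten monomials, so a single matching covers every monomial that has a neighbor. The design then covers Eq. (1) exactly when each interacting pair feeds some common cluster.

Each such pair lies in at least two of the sets $C_i$. The inputs of any one cluster can therefore be wrong without loss of convergence. In Paral-ESN, removing one coupled input destroys the covering property. For SN-ESN, Theorem 2 applies to any sets that contain the true $C_i$ and satisfy its assumptions.

## V. Conclusion

For weakly driven ESNs learning quadratic systems, the value of coupling knowledge is determined by a bipartite matching problem. On Lorenz-96 this gives exact thresholds that agree with the onsets observed in Ref. [3]. Sharing products and choosing the recurrent weights deliberately lowers the size from $8d$ to $5d$, and each further $d$ neurons add one order of accuracy.

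The results are asymptotic in the sampling step, and we have run no simulations. In particular, we do not claim a longer horizon than Refs. [3,6] at their step $h=0.01$. The constants in Theorem 2 depend on $k$, and weak input requires large readout weights and hence precise neuron states. Corollary 3 does not identify which invariant measure is selected. Thresholds under strong recurrence, non-polynomial interactions and inferred coupling remain to be studied.

## Data availability

No data were generated in this work.

## Appendix A: Proofs of the size thresholds

### 1. The span of the squared neurons

Let $\mathcal Q_i$ be the span of the forms $(w_j\cdot u)^2$ over the squared neurons read by output $i$.

**Lemma 1.** Almost surely, $\dim\mathcal Q_i$ equals the matching number of $\mathcal G_i$, and $Q_i\in\mathcal Q_i$ for all $i$ if and only if the design covers $f$.

*Proof.* Form the coefficient matrix of these forms. Its entry in row $j$ and column $u_au_b$ is a nonzero multiple of $w_{ja}w_{jb}$ if $a,b\in S_j$, and is zero otherwise. Append the coefficients of $Q_i$ as an extra row. Correspondingly, add to $\mathcal G_i$ an extra vertex joined to the monomials of $Q_i$.

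The nonzero terms in the expansion of a square minor correspond to perfect matchings between its rows and columns. The weights of neuron $j$ occur only in row $j$. A term therefore determines the column assigned to every neuron, and hence also the column left for the extra row, if that row is present. Distinct terms cannot cancel. So the minor is a nonzero polynomial in the weights exactly when a perfect matching exists, and in that case it is almost surely nonzero.

The ranks with and without the extra row thus equal the matching numbers with and without the extra vertex. That vertex raises the matching number exactly when some maximum matching of $\mathcal G_i$ misses one of its neighbors. ∎

### 2. Reduction of the reservoir

In the rest of this appendix, constants may depend on the fixed design, weights and segments. Choose $R$ to bound all segments. Put
$$
V=(I-\rho W)^{-1}W^{\rm in}=W^{\rm in}+O(\varepsilon^2).
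$$
The subscripts "lin" and "sq" denote unsquared and squared neurons. Given a readout, define a quadratic map $g$ by
$$
u+hg(u)=w^{\rm out}+hW^{\rm out}_{\rm lin}(Vu)_{\rm lin}+h^2W^{\rm out}_{\rm sq}(Vu)_{\rm sq}^2 ,\tag{A1}
$$
where the square is taken entrywise.

**Lemma 2.** Suppose $\|W^{\rm out}\|\le K/(\varepsilon h)$. For small $h$ and $n\ge0$:

(a) The quadratic part of $g_i$ is within $O(\varepsilon)$ of $\mathcal Q_i$.

(b) When the network is driven by a segment, its output is $u_n+hg(u_n)+O(\varepsilon h)$.

(c) In closed loop, provided $\hat u_0,\dots,\hat u_n$ are bounded by $R+1$,
$$
\hat u_{n+1}=\hat u_n+hg(\hat u_n)+O\big(\varepsilon h(1+\|g\|)\big).
$$

*Proof.* The quadratic part of $g$ is $hW^{\rm out}_{\rm sq}(Vu)^2_{\rm sq}$, whose coefficients $hW^{\rm out}_{\rm sq}$ are $O(1/\varepsilon)$. Replacing $V$ by $W^{\rm in}$ changes it by $O(\varepsilon)$. This proves (a).

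Let $v_n$ be any input bounded by $R+1$, and put $x_n=r_n/h$. For small $h$ we have $\rho|W|\le1/2$, so $x_n$ is bounded. Since $|\tanh y-y|\le|y|^3/3$,
$$
x_n=W^{\rm in}v_n+\rho Wx_{n-1}+O(h^2).
$$
The deviation $\omega_n=x_n-Vv_n$ therefore satisfies
$$
\omega_n=\rho W\omega_{n-1}-\rho WV(v_n-v_{n-1})+O(h^2).
$$
Let $\Delta_n$ be the largest input increment from the start of the warm-up to step $n$. The initial deviation is damped by a factor $2^{-\lfloor1/h\rfloor}=O(h^2)$, and $h^2\le\varepsilon^2h$. Hence $|\omega_n|\le C\varepsilon^2(h+\Delta_n)$ for $n\ge0$. The output is then
$$
v_n+hg(v_n)+O\big(\varepsilon(h+\Delta_n)\big).\tag{A2}
$$
Along a segment $\Delta_n=O(h)$, which gives (b).

In closed loop, Eq. (A2) gives
$$
|\hat u_{n+1}-\hat u_n|\le Ch\|g\|+C\varepsilon(h+\Delta_n).
$$
Once $C\varepsilon\le1/2$, induction yields $\Delta_n=O(h(1+\|g\|))$. Substitution in Eq. (A2) gives (c). ∎

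### 3. Proof of Theorem 1

*Size of the ridge readout.* For small $\rho$, the rank condition also holds for $V$, with bounded left inverses. Hence $g=0$ is realized by a readout of norm $O(1/h)$. By Lemma 2(b), its ridge loss is
$$
O(h^2)+O(\eta/h^2)=O(h^2).
$$
The minimizer therefore satisfies $\|W^{\rm out}\|^2=O(h^2/\eta)=O((\varepsilon h)^{-2})$. Lemma 2 applies to it, whether or not the design covers $f$.

*Part 1.* By Lemma 1, each $Q_i$ is a fixed combination of the forms $(w_j\cdot u)^2$. Use the same coefficients with the rows of $V$, and realize the affine terms by the rank condition. This gives a readout of norm $O(1/h)$ with $g=f+O(\varepsilon^2)$.

Since $u_{n+1}=u_n+hf(u_n)+O(h^2)$, this readout has loss $O(\varepsilon^2h^2)$. So does the minimizer. By Lemma 2(b), the map $g$ of the minimizer satisfies
$$
\operatorname{mean}_n\|g(u_n)-f(u_n)\|^2=O(\varepsilon^2).
$$
The empirical Gram matrix of the monomials of degree at most two converges, as a Riemann sum, to a matrix that is positive definite by non-degeneracy. Thus $\|g-f\|=O(\varepsilon)$.

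Lemma 2(c) now gives $\hat u_{n+1}=\hat u_n+hf(\hat u_n)+O(\varepsilon h)$ while the forecast is bounded by $R+1$. The discrete Gronwall inequality bounds the error on $[0,T]$ by $O(\varepsilon)$. For small $h$, this also keeps the forecast within that bound.

*Part 2.* Suppose the claim fails. Then there are a sequence $h\to0$ and admissible readouts whose errors tend to zero on every test segment. Pass to a subsequence on which
$$
\frac{1}{1+\|g\|}\to\sigma,\qquad \frac{g}{1+\|g\|}\to g_*,\qquad \sigma+\|g_*\|=1 .
$$
Sum Lemma 2(c) over the steps in $[0,t]$, divide by $1+\|g\|$, and take the limit. On every test segment,
$$
\sigma\,[u(t)-u(0)]=\int_0^tg_*(u(t'))\,dt' .
$$
Differentiation shows that $\sigma f-g_*$ vanishes on the test family. By non-degeneracy, $\sigma f=g_*$.

If $\sigma=0$, then $g_*=0$, contradicting $\sigma+\|g_*\|=1$. So $\sigma>0$ and $g\to f$. Lemma 2(a) then gives $Q_i\in\mathcal Q_i$ for every $i$, contradicting Lemma 1. ∎

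### 4. Proof of Corollary 1

In PGC-ESN, the monomials that have neighbors are the $4d$ products $u_au_{a+\ell}$ with $0\le\ell\le3$. Suppose each cluster has $m$ squared neurons. Match those of the cluster with inputs $\{a,\dots,a+3\}$ to $u_au_{a+\ell}$, in the order $\ell=0,1,3,2$.

If $m\ge4$, this matching covers all $4d$ monomials, and hence so does every maximum matching. If $m\le3$, it uses every neuron and is therefore maximum, but it misses $u_au_{a+2}$, which occurs in $Q_{a+1}$. The threshold is $m=4$, that is, $N=8d$.

In Paral-ESN and Std-ESN, the graph is complete bipartite on the 15, respectively $d(d+1)/2$, available monomials. With fewer squared neurons than monomials, a maximum matching can miss any chosen monomial. With at least as many, every maximum matching covers them all. This gives $30d$ and $d(d+1)$.

Finally, suppose a reservoir covers all relabelings. Then every maximum matching covers every $u_au_b$ with $a\ne b$. If one missed $u_a^2$, the neuron matched to $u_au_b$ could be moved to $u_a^2$, giving a maximum matching that misses $u_au_b$. So all $d(d+1)/2$ monomials are matched. ∎

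## Appendix B: Proofs for the proposed model

Here constants depend only on the parameters listed in Theorem 2, unless stated otherwise.

### 1. The recurrent filter

Extend all sequences by zero before the warm-up, and let $(zv)_n=v_{n-1}$. Define
$$
H(z)=\frac{1-z}{1-(1-\xi)z},\qquad G(z)=1-\sum_{l=1}^{k-1}\alpha_lH(z)^l,\qquad D(z)=(1-z)G(z).
$$

**Lemma 3.**

(a) $G(1)=1$, and $G$ has no zeros or poles in $|z|\le1$.

(b) If the input $v$ is bounded by $R+1$ up to step $n$, then for any $v_{n+1}$,
$$
\nu_0(v_{n+1}-x^0_n)+\sum_{j=1}^{k-1}\nu_jx^j_n=(Dv)_{n+1}+O(h^{k+1}).
$$

(c) For exact samples of a segment and $n\ge0$, $(Du)_{n+1}=hf(u_n)+O(h^{k+1})$.

*Proof.* (a) The Möbius map $H$ sends the closed unit disk onto the disk with diameter $[0,\varrho]$, where $\varrho=(1-\xi/2)^{-1}=1+1/(2k-1)$. Also $H(1)=0$. For $|z|\le1$,
$$
|1-G(z)|\le\frac\xi2\sum_{l=1}^{k-1}\varrho^l=\varrho^{k-1}-1<e^{1/2}-1<1 .
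$$

(b) We have $|\operatorname{th}_\beta(y)|\le|y|$, and the recursion (3) is triangular with diagonal entries in $[0,1)$. The states are therefore bounded. Since $|\operatorname{th}_\beta(y)-y|\le\beta^2|y|^3/3$, they differ by $O(\beta^2)=O(h^{k+1})$ from the states of the linear recursion.

In the linear recursion, $x^0=v$. With $\dot v$ denoting the difference sequence $(1-z)v$, the other states satisfy
$$
[1-(1-\xi)z]\,x^j=\xi\Big(\dot v-z\sum_{l=1}^{j-1}x^l\Big).
$$
Because $1-H=\xi z/[1-(1-\xi)z]$, induction gives $\dot v-z\sum_{l=1}^jx^l=H^j\dot v$. Hence
$$
Dv=G\dot v=\nu_0\dot v+z\sum_{j=1}^{k-1}\nu_jx^j .
$$
Evaluation at step $n+1$ proves (b).

(c) Put $y=1-z$, so that $y=\xi H/[1-(1-\xi)H]$. Expanding near $z=1$ and using Eq. (5), we find
$$
-\frac{(1-y)\ln(1-y)}{y}=1-\sum_{m\ge1}\frac{y^m}{m(m+1)}=1-\sum_{l\ge1}\alpha_lH^l .
$$
The function $G$ is the truncation of this series, so $D(e^{-s})=se^{-s}+O(s^{k+1})$.

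Write $D(z)=\sum_{j\ge0}D_jz^j$, where the $D_j$ decay geometrically. The last expansion says that
$$
\sum_jD_j\,p((1-j)h)=h\,p'(0)
$$
for every polynomial $p$ of degree at most $k$. Take $p$ to be the Taylor polynomial of $t\mapsto u(nh+t)$. Repeated differentiation of $\dot u=f(u)$ bounds the derivatives of $u$ up to order $k+1$ in terms of $k,L,K,R$. Thus
$$
|u_{n+1-j}-p((1-j)h)|\le C|(1-j)h|^{k+1}.
$$
This also holds for the zero entries before the warm-up, because there $|(1-j)h|>1$. Summing against $|D_j|$ proves (c). ∎

### 2. Proof of Theorem 2

*Training.* Let $\theta_i^*$ be the coefficient vector of $f_i$. On the training data, $\psi_{i,n}$ differs from the vector of true local monomials by $O(\beta^2+\kappa)=O(h\delta)$.

The regression target is the left side of Eq. (4), evaluated at the next observation and divided by $h$. By Lemma 3(b,c), it equals $f_i(u_n)+O(\delta)$. So the residual of $\theta_i^*$ is $O(\delta)$ at every sample. Least squares and local excitation give
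$$
\big(\sqrt\gamma-O(h\delta)\big)\,\|\theta_i-\theta_i^*\|=O(\delta).
$$
The hypotheses make $h$ and $\delta$ small, so $\|\theta_i-\theta_i^*\|=O(\delta)$.

*Error equation.* Put $e_n=\hat u_n-u_n$ and $\varphi_n=(De)_{n+1}/h$. For $n<0$ we have $|\varphi_n|=O(\kappa/h)=O(\delta)$, and also $|e_0|\le\delta$. For $n\ge0$, as long as the inputs are bounded by $R+1$, Eq. (4) and Lemma 3(b,c) give
$$
\varphi_n=f(\hat u_n)-f(u_n)+O(\delta).\tag{B1}
$$

By Lemma 3(a), we can write $1/G=1+(1-z)S$, where $S$ has absolutely summable coefficients. Define $\tilde e_n=e_n-h(S\varphi)_{n-1}$. Since $e_{n+1}-e_n=h(G^{-1}\varphi)_n$,
$$
\tilde e_{n+1}=\tilde e_n+h\varphi_n .\tag{B2}
$$
Let $E_n=\max_{0\le m\le n}|e_m|$. Equation (B1) implies
$$
|\tilde e_m-e_m|\le Ch(E_n+\delta)\qquad(0\le m\le n+1).\tag{B3}
$$

Write $t_n=nh$, and let $f'$ be the Jacobian of $f$. We have
$$
f(\hat u_n)-f(u_n)=f'(u_n)e_n+O(E_n^2),\qquad J(t_{n+1},t_n)=I+hf'(u_n)+O(h^2).
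$$
Equations (B1)–(B3) therefore give
$$
\tilde e_{n+1}=J(t_{n+1},t_n)\tilde e_n+\zeta_n,\qquad |\zeta_n|\le Ch\,(\delta+hE_n+E_n^2).\tag{B4}
$$

*Induction.* Put $B_n=C_1M\delta e^{\lambda't_n}$, with $C_1\ge1$ to be chosen. Assume $Mh\le1/C_1$, and consider steps with $MB_n\le1/C_1$. We have $E_0\le B_0$. Suppose $E_m\le B_m$ for all $m\le n$.

Then the inputs so far are bounded by $R+1$, and
$$
(h+E_m)E_m\le\frac{2B_m}{C_1M}=2\delta e^{\lambda't_m},\qquad h(E_n+\delta)\le2\delta e^{\lambda't_n}.
$$
Also $|\tilde e_0|=O(\delta)$. Variation of constants in Eq. (B4), followed by Eq. (B3), yields
$$
\begin{aligned}
|e_{n+1}|&\le CM\delta\Big(e^{\lambda t_{n+1}}+h\sum_{m=0}^ne^{\lambda(t_n-t_m)+\lambda't_m}+e^{\lambda't_n}\Big)\\
&\le C_2M\delta\,e^{\lambda't_{n+1}} .
\end{aligned}
$$
The second inequality uses $\lambda'>\lambda$. The constant $C_2$ does not depend on $C_1$. Taking $C_1=\max(1,C_2)$ closes the induction, and Eq. (7) follows for sufficiently small $c\le C_1^{-2}$. ∎

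### 3. Proof of Corollary 2

We use the standard tempering argument [23]. Fix $0<\varsigma<\lambda_1/(2k)$ and put
$$
A(u)=\sup_{t\ge0}|\Phi_t'(u)|\,e^{-(\lambda_1+\varsigma)t}.
$$
By the definition of $\lambda_1$, this is finite almost everywhere. Compactness of the support and the chain rule bound $|\ln A(\Phi_tu)-\ln A(u)|$ uniformly for $0\le t\le1$. By Birkhoff's theorem, $n^{-1}\ln A(\Phi_nu)$ converges almost everywhere. By invariance of $\mu$, it tends to zero in probability. Hence $A(\Phi_tu)\le M_0(u)e^{\varsigma t}$ for almost every $u$ and all $t\ge0$.

Take $T=k\ln(1/h)/\lambda_1$. The growth assumption holds with $\lambda=\lambda_1+\varsigma$ and $M=M_0h^{-k\varsigma/\lambda_1}$, and $Mh\to0$. Apply Theorem 2 with $\lambda'=\lambda_1+2\varsigma$ and $\delta\le2h^k$. For any fixed tolerance,
$$
\mathrm{VPT}\ge\frac{k(1-2\varsigma/\lambda_1)}{\lambda_1+2\varsigma}\ln\frac1h-O(1).
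$$
Let $\varsigma\to0$ along a sequence. ∎

### 4. Proof of Corollary 3

Constants may now depend on $d$. Put $\tilde u_n=u_n+\tilde e_n$. While the forecast is bounded by $R+1$, Eqs. (B1)–(B3) give $\tilde u_m-\hat u_m=O(h)$ for $m\le n+1$, and
$$
\tilde u_{n+1}=\tilde u_n+hf(\tilde u_n)+O\big(h(h+\delta)\big).\tag{B5}
$$
For Eq. (1) and $\|u\|\ge R$,
$$
u\cdot f(u)=-\|u\|^2+F\sum_iu_i\le-1 .
$$
For small $h$ and $\delta$, the norm of $\tilde u_n$ therefore decreases whenever it lies in $[R,R+\frac12]$. It starts below $R+\frac12$ and changes by $O(h)$ per step, so it cannot exceed $R+\frac12$. This keeps $|\hat u_{n+1}|\le R+1$, and induction proves boundedness.

For a smooth function $\chi$, telescope $\chi(\tilde u_{m+1})-\chi(\tilde u_m)$ using Eq. (B5). The average of $\nabla\chi\cdot f$ over the first $n$ forecast states is $O(h+\delta+1/(nh))$. Every limit measure thus gives $\nabla\chi\cdot f$ integral zero. Applying this to $\chi\circ\Phi_t$ shows that the integral of $\chi\circ\Phi_t$ is independent of $t$. ∎

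## Appendix C: Proof of Theorem 3

*Part 1.* Below the thresholds, the matchings in Appendix A.4 use all squared neurons. By Lemma 1, the forms $(w_j\cdot u)^2$ read by each output are linearly independent, and $Q_i\notin\mathcal Q_i$ for some $i$.

The unsquared neurons are odd functions of $u$. The even part of $P_i$ therefore lies in
$$
\mathcal E_\beta=\operatorname{span}\{1,\ \operatorname{th}_\beta(w_j\cdot u)^2\}.
$$
Set $\operatorname{th}_0(y)=y$. The spanning functions depend continuously on $\beta\in[0,\beta_0]$. They are independent for every $\beta$, as their Taylor terms of degree at most two show. So the uniform distance from $Q_i$ to $\mathcal E_\beta$ on the ball is continuous in $\beta$.

This distance is positive at $\beta=0$. It is also positive for $\beta>0$, because a bounded real-analytic function on $\mathbb R^d$ cannot agree with a nonzero quadratic form on a ball. It thus has a positive minimum. The even part of $\Phi_h(u)_i$ is $h(F+Q_i(u))+O(h^2)$, and taking even parts does not increase the uniform error. The bound follows.

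*Part 2.* Take a mixed finite difference in $u_{i-3}$ and $u_{i+1}$, with fixed increments and at fixed points of the ball where $u_{i-2}\ne0$. For $d\ge8$, no neuron read by output $i$ receives both sites. The difference therefore annihilates $P_i$.

On the other hand,
$$
\Phi_h(u)_i=u_i+hf_i+\frac{h^2}{2}\big[(f_{i+1}-f_{i-2})u_{i-1}+(u_{i+1}-u_{i-2})f_{i-1}-f_i\big]+O(h^3).
$$
Up to order $h^2$, the only term containing both variables is $-\frac12h^2u_{i-3}u_{i-2}u_{i+1}$. Its mixed difference is a fixed nonzero multiple of $h^2$. So the error at one of the four points is at least $ch^2$.

*Part 3.* Let $\mathcal E$ be the span of the $N$ functions and the constant. Consider the zero vector field. For each pair $\{a,b\}\in\mathcal P$, consider also a field whose only nonzero component is $f_i=u_au_b$, where $a,b\in C_i$.

Suppose all these systems can be predicted with error at most $ch$. The zero field places each $u_a$ within $ch$ of $\mathcal E$. Subtracting the predictors and dividing by $h$ places each $u_au_b$ within $2c+O(h)$ of $\mathcal E$.

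Together with the constant, these are $|\mathcal P|+d+1$ fixed, linearly independent functions. Independence persists under sufficiently small uniform perturbations. For small $c$ and $h$, we obtain $N+1\ge\dim\mathcal E\ge|\mathcal P|+d+1$, a contradiction. ∎
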